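# Voronoi Diagrams with Connected Cells, Minkowski Summands, and Smoothed Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize, in every dimension, the continuous functions with compact sublevel sets whose translates always have minimization diagrams with connected cells. For a convex function, the condition is that each sublevel set be a Minkowski summand of every larger one. This replaces a sufficient condition of Dickerson, Eppstein, and Wortman, which required a sum of two univariate functions with restricted third derivatives. For strictly convex functions in the plane that meet our condition, the diagram has linear complexity and can be constructed in deterministic $O(n\log n)$ time. Every real-analytic convex function in the plane that fails it has diagrams of complexity $\Omega(n^2)$, whereas a $C^\infty$ function can fail it with at most two components per cell. We also remove the spacing assumption from the known results on Voronoi diagrams for smoothed distance.

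**Keywords:** convex function; dilation; minimization diagram; Minkowski summand; pseudodisk; smoothed distance; Voronoi diagram.

## I. Introduction

Fix a function $f:\mathbb R^d\to\mathbb R$ and a finite set of sites. Say that a site $q$ *beats* a site $p$ at $x$ if $f(x-q)<f(x-p)$. The *cell* of $p$ is the set of points at which no site beats $p$, and the cells make up the *minimization diagram*. For the Euclidean norm this is the ordinary Voronoi diagram. Its linear complexity in the plane comes from the connectedness of its cells, and Dickerson, Eppstein, and Wortman [5] asked which other functions share these properties.

Several sufficient conditions are known. Chew and Drysdale [3] treated convex distance functions, whose sublevel sets are homothetic, and Barequet, Dickerson, and Goodrich [1] treated offsets of a convex polygon. The main theorem of [5] covers $f(x,y)=g(x)+h(y)$, where $g$ and $h$ are convex, attain their minima, and satisfy $g'g'''<(g'')^2$ and $h'h'''<(h'')^2$. It gives simply connected cells and a construction in $O(n\log n)$ expected time. We know of no later extension of that theorem. Work on related questions takes connectedness as an axiom [8]–[10], obtains it by restricting the sites [2], or treats arbitrary additive weights under a curvature condition from optimal transport [7], [11].

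We give a condition that is both necessary and sufficient. Call $f$ *proper* if it is continuous and its sublevel sets $K_t=\{f\le t\}$ are compact, and normalize $\min f=0$. Say that $f$ *grows by summands* if, whenever $0\le s\le t$,
$$K_t=K_s+M_{s,t}\qquad\text{for some compact convex set }M_{s,t}.$$
Our results for proper functions are as follows.

- In any dimension, all cells of all diagrams are connected if and only if $f$ grows by summands, $K_0$ is connected, and $f$ has no local minimum outside $K_0$ (Theorem 5). No convexity or smoothness is assumed. For convex $f$ the last two conditions are automatic.
- For strictly convex $f$ in the plane, growth by summands holds exactly when the translated sublevel sets are pseudodisks. The diagram then has linear complexity and a deterministic $O(n\log n)$ construction (Theorem 8).
- For differentiable strictly convex $f$, growth by summands means that $\nabla f$ maps every sublevel set to a convex set. For $g(x)+h(y)$ this becomes an explicit inequality (Propositions 2 and 3).
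- A real-analytic convex function in the plane that does not grow by summands has diagrams of complexity $\Omega(n^2)$ (Theorem 10). For these functions, our condition therefore also characterizes linear complexity. In contrast, there is a $C^\infty$ convex function whose cells can be disconnected but never have more than two components (Theorem 11).

The motivating application in [5] was *smoothed distance*, which is a monotone function of the dilation of a pair of points in a star network. That paper handled its Voronoi diagram under the assumption that, seen from the hub, each cell stays within a right angle of its site. Section VI removes the assumption by a reduction to a Euclidean Voronoi diagram (Theorem 13).

## II. Sublevel Sets, Support Functions, and Summands

All functions $f$ below are proper, with minimum $0$. Write $U_t=\{f<t\}$ and $S_t=\{f=t\}$. Local minima need not be strict. If $f$ has no local minimum outside $K_0$, then $K_t=\overline{U_t}$ for $t>0$, so $K_t$ is continuous in $t$ for the Hausdorff distance $d_H$. For nonempty bounded sets, comparing extents in the direction of $m$ gives
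$$A+m\subseteq A'\ \Longrightarrow\ |m|\le d_H(A,A').\tag{1}$$

Let $\sigma_t(\nu)=\max_{z\in K_t}\nu\cdot z$ be the *support function* of $K_t$. Support functions add under Minkowski addition, and the support functions of compact convex sets are exactly the positively homogeneous convex functions [13]. Thus, if $f$ grows by summands, $M_{s,t}$ has support function $\sigma_t-\sigma_s$, and $M_{r,t}=M_{r,s}+M_{s,t}$. For $s<t$ the set $M_{s,t}$ contains a ball about $0$, because $K_s\subseteq\operatorname{int}K_t$. When the sets $K_t$ are convex, growth by summands is equivalent to convexity of all the differences $\sigma_t-\sigma_s$ with $s<t$.

A function is *strictly quasiconvex* if $f(z)<\max(f(x),f(y))$ whenever $z$ lies strictly between distinct points $x$ and $y$. Strictly convex functions have this property. For such a function we translate so that $K_0=\{0\}$. For $t>0$, the set $K_t$ is a strictly convex body with interior $U_t$. Let $x_\nu(t)$ be the unique point of $K_t$ maximizing $\nu\cdot z$. It is continuous in $(\nu,t)$ and satisfies $f(x_\nu(t))=t$. Put
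$$L_\nu(t)=K_t-x_\nu(t).$$
These sets contain $0$ and lie in the halfspace $\nu\cdot z\le0$. Our first lemma is a case of the classical fact that the summands of a convex body are the bodies that slide freely inside it [13, §3.2].

**Lemma 1.** *A strictly quasiconvex function grows by summands if and only if $L_\nu(s)\subseteq L_\nu(t)$ for all $\nu\neq0$ and all $s<t$.*

*Proof.* If $K_t=K_s+M$, then $x_\nu(t)=x_\nu(s)+m$ for some $m\in M$, and $K_s+m\subseteq K_t$ is the required inclusion. Conversely, the inclusion says that
$$\sigma_t(\mu)-\sigma_s(\mu)\ge\mu\cdot(x_\nu(t)-x_\nu(s))$$
for all $\mu$, and equality holds at $\mu=\nu$. So $\sigma_t-\sigma_s$ is a maximum of linear functions. ∎

**Proposition 2.** *A differentiable strictly convex function grows by summands if and only if $\nabla f(K_t)$ is convex for every $t$.*

*Proof.* Let $|\nu|=1$ and $0<s<t$. The gradient at $x_\nu(t)$ is a positive multiple of $\nu$, so convexity gives
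$$|\nabla f(x_\nu(s))|\le\frac{t-s}{\sigma_t(\nu)-\sigma_s(\nu)}\le|\nabla f(x_\nu(t))|.$$
Hence $|\nabla f(x_\nu(t))|$ increases continuously from $0$, and the derivative of $\sigma_t$ in $t$ is
$$\dot\sigma_t(\nu)=1/|\nabla f(x_\nu(t))|.\tag{2}$$
It follows that $\nabla f(K_t)=\{\mu:\dot\sigma_t(\mu)\le1\}$. This set is convex exactly when the positively homogeneous function $\dot\sigma_t$ is convex. Integrating and differentiating in $t$ shows that all $\dot\sigma_t$ are convex exactly when all $\sigma_t-\sigma_s$ are. ∎

For a univariate function define
$$I_g=\frac{(g'')^2-g'g'''}{(g')^2g''}.$$
The following test is in the spirit of the convexity index of Debreu and Koopmans [4].

**Proposition 3.** *Let $g$ and $h$ be differentiable convex functions with minima at $0$. Suppose that away from $0$ they are three times differentiable, with positive second derivatives. Then $g(x)+h(y)$ grows by summands if and only if*
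$$I_g(x)+I_h(y)\ge0\qquad\text{for all }x\ne0,\ y\ne0 .$$

*Proof.* Take $g(0)=h(0)=0$, and put $G=g\circ(g')^{-1}$ and $H=h\circ(h')^{-1}$. Then $\nabla f(K_t)=\{(a,b):G(a)+H(b)\le t\}$. This set lies between two graphs $b_-(a)\le0\le b_+(a)$, and it is convex when and only when $b_+$ and $-b_-$ are concave. Both attain their maxima at $a=0$, so concavity can be tested on each side of $0$ separately. There, implicit differentiation gives
$$b_\pm''=-\frac{(G')^2}{H'}\left(\frac{G''}{(G')^2}+\frac{H''}{(H')^2}\right),$$
and $H'$ has the sign of $b_\pm$. Finally, at $a=g'(x)$ we have $G'=g'/g''$ and $G''/(G')^2=I_g(x)$, and likewise for $H$. ∎

The hypothesis of [5] forces $g''>0$, since $g'''$ would vanish at a zero of $g''$. It therefore gives $I_g>0$ and $I_h>0$. Proposition 3 lets one index compensate for the other. For $g=\ln\cosh x$ and $h=e^{y^2}$,
$$I_g=2+\frac1{\sinh^2x}>2,\qquad I_h=\frac{1-2y^2}{y^2(2+4y^2)e^{y^2}}>-1 .$$
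So $\ln\cosh x+e^{y^2}$ grows by summands although it violates the hypothesis of [5].

## III. Minimization Diagrams with Connected Cells

We now allow an arbitrary proper function on $\mathbb R^d$. The cell of a site at $0$ always contains $K_0$. To disconnect this cell, we try to remove a whole level set from it while keeping a point at a higher level.

**Lemma 4.** *Suppose that all cells of all minimization diagrams for $f$ are connected. If $f(x)=t>s>0$, then $U_s+(x-y)\subseteq U_t$ for some $y\in S_s$.*

*Proof.* Otherwise each $y\in S_s$ has a point $w\in U_s$ with $f(w+x-y)\ge t$. The site $q=y-w$ then beats the site $0$ on a neighborhood of $y$, but does not beat it at $x$. Finitely many such neighborhoods cover $S_s$. In the diagram of the corresponding sites and $0$, the cell of $0$ contains $K_0$ and $x$ but misses $S_s$. By the intermediate value theorem it is disconnected. ∎

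To turn these inclusions into convex summands we use the Shapley–Folkman lemma [13, §3.1]. It states that each point of $\operatorname{conv}(N_1+\dots+N_k)\subseteq\mathbb R^d$ is a sum of points $z_i\in\operatorname{conv}N_i$, with $z_i\in N_i$ for all but at most $d$ indices. The principle that divisibility into small summands forces convexity also appears in Matheron's theory of granulometries and infinitely divisible sets [12].

**Theorem 5.** *Let $f:\mathbb R^d\to\mathbb R$ be proper. All cells of all minimization diagrams for $f$ are connected if and only if $K_0$ is connected, $f$ has no local minimum outside $K_0$, and $f$ grows by summands.*

*Proof.* Assume first that all cells are connected.

Suppose that $K_0$ splits into nonempty compact sets $A$ and $A'$ at distance $2\eta>0$. Let $Y$ be the set of points at distance $\eta$ from $A$, and fix $a\in K_0$. For $y\in Y$, the site $y-a$ beats $0$ near $y$. Finitely many such sites remove $Y$ from the cell of $0$, separating $A$ from $A'$. Hence $K_0$ is connected.

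Next let $f(x)=t>0$, and let $y_s$ be given by Lemma 4. By (1), $|x-y_s|\le d_H(U_s,U_t)$. This tends to $0$ as $s\uparrow t$, because the bounded set $U_t$ is the increasing union of the sets $U_s$. Since $f(y_s)<t$, the point $x$ is not a local minimum. In particular, $K_t$ is continuous in $t$.

For $0<s<t$ put $N_{s,t}=\{m:K_s+m\subseteq K_t\}$, a compact set containing $0$. Taking closures in Lemma 4 shows that every point of $K_t\setminus K_s$ lies in $K_s+N_{s,t}$. Thus $K_t=K_s+N_{s,t}$. Given $\varepsilon>0$, apply this along a fine subdivision of $[s,t]$. By (1) we obtain
$$K_t=K_s+N_1+\dots+N_k,$$
where each $N_i$ contains $0$ and lies in the ball of radius $\varepsilon$ about $0$. The set $M=\operatorname{conv}(N_1+\dots+N_k)$ has support function $\sigma_t-\sigma_s$, so it does not depend on the subdivision. By the Shapley–Folkman lemma, $d_H(K_t,K_s+M)\le d\varepsilon$. Hence $K_t=K_s+M$. Letting $s\downarrow0$ gives the case $s=0$.

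Conversely, assume the three conditions. We claim that for $s<t$ and $m\in M_{s,t}$,
$$f(z)<s\ \Longrightarrow\ f(z+m)<t.\tag{3}$$
Put $r=f(z)$. Since $M_{r,s}$ contains a ball about $0$, continuity and (1) give $t'\in(s,t)$ with $M_{t',t}\subseteq M_{r,s}$. Then
$$z+m\in K_r+M_{s,t'}+M_{t',t}\subseteq K_r+M_{r,s}+M_{s,t'}=K_{t'},$$
which proves (3).

Let $V$ be the cell of a site, which we may place at $0$. Let $x\in V$ with $f(x)=t>s\ge0$, and write $x=y+m$ with $y\in K_s$ and $m\in M_{s,t}$. Every site $q$, including $0$, has $f(x-q)\ge t$, so (3) gives $f(y-q)\ge s$. Thus $f(y)=s$ and $y\in V$. Moreover $|x-y|\le d_H(K_s,K_t)$.

Repeating this step joins each point of $V\cap K_T$ to $K_0$ by a finite sequence in $V\cap K_T$ with arbitrarily short steps. Since $K_0$ is connected, $V\cap K_T$ cannot split into two nonempty compact sets at positive distance. So it is connected for every $T$, and therefore $V$ is connected. ∎

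In particular, if $f$ has a unique minimizer and connected cells, its sublevel sets must be convex.

## IV. Planar Diagrams of Linear Complexity

For strictly quasiconvex functions, the curves $t\mapsto x_\nu(t)$ play the role that rays from a site play for convex distance functions. Define the *region* of a site as the open set where it beats all other sites.

**Proposition 6.** *If $f:\mathbb R^d\to\mathbb R$ is strictly quasiconvex and grows by summands, then every cell and every region is contractible. The same holds when ties are assigned by any fixed order of the sites, and for the closures of all these sets.*

*Proof.* Place the site at $0$. For $x=x_\nu(t)$ and $s\le t$, put $R(x,s)=x_\nu(s)$. This does not depend on the choice of the normal $\nu$: in any decomposition $x=y+m$ with $y\in K_s$ and $m\in M_{s,t}$, we have $y=x_\nu(s)$ for every normal $\nu$ at $x$. Limits of unit normals are normals, so $R$ is continuous.

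Let $y=R(x,s)$. By Lemma 1, $K_s-y\subseteq K_t-x$, and the same holds for the interiors. Hence $f(x)<f(x-q)$ implies $f(y)<f(y-q)$, and likewise for weak inequalities. The homotopy $R(x,\lambda f(x))$, $0\le\lambda\le1$, therefore contracts each of the listed sets within itself to $0$. ∎

Call a family of planar convex sets *pseudodisks* if $A\setminus B$ is connected or empty for any two members $A,B$. This includes families whose boundaries are pseudocircles in the sense of [5].

**Proposition 7.** *A strictly quasiconvex function on $\mathbb R^2$ grows by summands if and only if the translates of its sublevel sets are pseudodisks.*

*Proof.* Let $A,B$ have support functions $\sigma_A,\sigma_B$. The difference $A\setminus B$ is the union of the nonempty convex caps $\{z\in A:\nu\cdot z>\sigma_B(\nu)\}$, taken over the set $N$ of unit vectors with $\sigma_A(\nu)>\sigma_B(\nu)$. Each cap meets the caps of all nearby directions. So $A\setminus B$ is connected if $N$ is.

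If $B=A+M$, then $N$ is cut out by the convex cone $\{\sigma_M<0\}$ and is connected. If $A=B+M$, then $N$ is the complement in the circle of the closed convex cone $\{\sigma_M\le0\}$. It is connected unless that cone is a line. In that case $M$ would be a nondegenerate segment, contradicting the strict convexity of $A$.

Conversely, suppose that $k=\sigma_t-\sigma_s$ is not convex for some $s<t$. As $k>0$ away from $0$, there are independent vectors $u_1,u_3$ with $k(u_1+u_3)>k(u_1)+k(u_3)$. Put $u_2=u_1+u_3$ and $u_4=-u_1$. Choose $\ell$ with $\ell\cdot u_i$ slightly larger than $k(u_i)$ for $i=1,3$, and let $A=K_s+\ell$ and $B=K_t$. Then $\sigma_A>\sigma_B$ at $u_1,u_3$, and $\sigma_A<\sigma_B$ at $u_2,u_4$.

For $z\in A\setminus B$, the nonempty convex cone $\{\nu:\nu\cdot z>\sigma_B(\nu)\}$ avoids $u_2$ and $u_4$. It therefore lies in one of the two sectors they bound. The sector is locally constant in $z$, and the extreme points of $A$ in directions $u_1$ and $u_3$ give different sectors. So $A\setminus B$ is disconnected. ∎

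For the construction we use the theory of abstract Voronoi diagrams of Klein [8] and Klein, Mehlhorn, and Meiser [10]. We need the version of Klein, Langetepe, and Nilforoushan [9], which does not require bisectors to meet finitely often. It assumes that each bisector closes up to a Jordan curve through infinity separating the two dominance regions. It also assumes that, for every subset of the sites, the regions are nonempty and path-connected and their closures cover the plane. The conclusions are these.

1. The diagram is a plane graph with $O(n)$ vertices and edges.
2. It can be constructed in $O(n\log n)$ expected time, given a primitive that constructs diagrams of five sites.
3. Suppose that the sites can be recursively halved into sets $L,R$ so that, for all $L'\subseteq L$ and $R'\subseteq R$, the edges between $L'$ and $R'$ in the diagram of $L'\cup R'$ contain no closed curve in the plane. Given these splits, divide and conquer constructs the diagram in $O(n\log n)$ worst-case time.

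In the last statement, elementary operations on bisectors have unit cost. These are side tests, finding the next crossing of two curves, and ordering points along a curve or curves around a point. We use the same models.

**Theorem 8.** *For a proper strictly quasiconvex function $f$ on $\mathbb R^2$, the following are equivalent: all cells of all diagrams are connected; $f$ grows by summands; the translated sublevel sets are pseudodisks. When these hold, the diagram of any $n$ sites is an abstract Voronoi diagram with $n$ simply connected regions and $O(n)$ vertices and edges. It can be constructed in deterministic time $O(n\log n)$.*

*Proof.* The equivalences follow from Theorem 5 and Proposition 7.

For distinct sites $p,q$, consider a line $x=x_0+\lambda(q-p)$. The function $\phi(\lambda)=f(x-p)$ strictly decreases up to some $\lambda_0$ and then strictly increases. Thus $f(x-p)-f(x-q)=\phi(\lambda)-\phi(\lambda-1)$ is negative for $\lambda\le\lambda_0$, positive for $\lambda\ge\lambda_0+1$, and strictly increasing in between. Its unique zero varies continuously with the line. So the bisector is the graph of a continuous function, with one dominance region on each side.

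The regions are nonempty and path-connected by Proposition 6. Their closures cover the plane because bisectors are nowhere dense. This verifies the axioms.

Now sort the sites lexicographically and split at medians. Each split $L,R$ is strictly separated by a line. Suppose that edges between $L'$ and $R'$ form a simple closed curve. Its inside meets some region, and so contains that entire region and its site $p$. Say $p\in L'$. Choose $\nu$ with $\nu\cdot(p-q)>0$ for all $q\in R'$. Then $p-q\notin L_\nu(t)$ for every $t$, so $p$ beats all of $R'$ along the unbounded curve $p+x_\nu(t)$. This curve must meet the closed curve, at a point where a site of $R'$ is nearest. That is a contradiction, so statement 3 applies. ∎

## V. Bad Functions and an Exceptional Example

When growth by summands fails, Lemma 1 shows that another site can interrupt a curve $x_\nu(t)$. We interrupt it in many places, and then run many thin cells along it. The resulting grid resembles the quadratic example sketched in [5] for one particular function.

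**Proposition 9.** *Let $f$ be strictly convex and $C^3$ on $\mathbb R^2$, and suppose that no curve $\nabla f(S_t)$ contains a line segment. If $f$ does not grow by summands, then for each $n\ge4$ there are $n$ sites whose cells have at least $\lfloor(n-2)^2/4\rfloor$ components in total.*

*Proof.* Write $n-2=k+m$ with $|k-m|\le1$. The support function of $L_\nu(t)$ is
$$W(t,\mu)=\sigma_t(\mu)-\mu\cdot x_\nu(t)\ge0.$$
By Lemma 1 there are $s<T$ and unit vectors $\nu,\mu$ with $W(s,\mu)>W(T,\mu)$. This is an open condition on $(\nu,\mu)$. By Sard's theorem we may fix $\nu$ to be a regular value of the $C^2$ map $\nabla f/|\nabla f|$, with the inequality holding on an open arc $J$ of directions $\mu$. Then $\{x_\nu(t):t>0\}$ is a regular curve. Since $W(0,\mu)=0$, for $\mu\in J$ every maximizer of $W(\cdot,\mu)$ on $[0,T]$ lies in $(0,T)$.

For $t\in(0,T)$, let $J_t$ be the relatively closed set of $\mu\in J$ for which $t$ is a maximizer. We claim that $J_t$ is nowhere dense. Parametrize the curve locally by $z(\lambda)$, with $z(0)=x_\nu(t)$ and $w=z'(0)\ne0$. For $\mu\in J_t$, the function $\sigma_{f(z(\lambda))}(\mu)-\mu\cdot z(\lambda)$ has a local maximum at $0$. Differentiating and using (2) gives
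$$\nabla f(x_\mu(t))\cdot w=\nabla f(z(0))\cdot w .$$
So these gradients are collinear. An arc in $J_t$ would give a segment in $\nabla f(S_t)$, which proves the claim.

Use the Baire category theorem to choose $\mu_1,\dots,\mu_m\in J$ in turn, together with a maximizer $t_i$ for each. We require $\mu_i$ to avoid $J_t$ for every rational $t$ and for $t=t_1,\dots,t_{i-1}$. The $t_i$ are distinct. Renumber so that they increase, and choose rationals $s_j\in(t_j,t_{j+1})$ for $1\le j<m$. Then $W(t_i,\mu_i)>W(s_j,\mu_i)$ for all $i,j$. Hence there are distinct points $-r_i\in\operatorname{int}L_\nu(t_i)$ lying outside every $L_\nu(s_j)$. Equivalently,
$$f(x_\nu(t_i)-r_i)<t_i,\qquad f(x_\nu(s_j)-r_i)>s_j.\tag{4}$$

Let $v$ be a unit vector perpendicular to $\nu$. Take as sites the $r_i$ and the points $l\varepsilon v$ for $0\le l\le k+1$, with $\varepsilon>0$ small. They are distinct because $\nu\cdot r_i>0$. Fix $p=l\varepsilon v$ with $1\le l\le k$, and consider the compact set
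$$Y=\{x:\nu\cdot x\ge0,\ f(x)\in\{t_1,\dots,t_m\}\}\ \cup\ \{x:\nu\cdot x=0,\ t_1\le f(x)\le t_m\}.$$
On $Y$, the derivative $v\cdot\nabla f$ vanishes only at the points $x_\nu(t_i)$. For $x$ in a fixed small neighborhood of $x_\nu(t_i)$, (4) shows that $r_i$ beats $p$ at $p+x$ once $\varepsilon$ is small. On the rest of $Y$, $|v\cdot\nabla f|$ is bounded away from zero, so one of $p\pm\varepsilon v$ beats $p$ at $p+x$. The cell of $p$ thus misses $p+Y$.

This cell contains each point $p+x_\nu(s_j)$. The sites $r_i$ do not beat $p$ there, by (4). Neither do the collinear sites, because $x_\nu(s_j)$ minimizes $f$ on the line through it in direction $v$. The point lies in the open set
$$p+\{x:\nu\cdot x>0,\ t_j<f(x)<t_{j+1}\},$$
whose boundary is contained in $p+Y$. These $m-1$ open sets are disjoint and do not contain $p$. So each of the $k$ cells has at least $m$ components. ∎

**Theorem 10.** *Let $f$ be a proper, convex, real-analytic function on $\mathbb R^2$. If every $\nabla f(K_t)$ is convex, then all its diagrams have simply connected cells and complexity $O(n)$. Otherwise, for each $n\ge4$, some $n$ sites have cells with at least $\lfloor(n-2)^2/4\rfloor$ components in total.*

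*Proof.* If $f$ were affine on a segment, it would be affine on a line and not proper. So $f$ is strictly convex. If $\nabla f(S_t)$ contained a segment, then $w\cdot\nabla f$ would be constant on an arc of $S_t$ for some $w\neq0$. It would then be constant on the whole connected analytic curve $S_t$. But the gradient takes every direction on $S_t$, so $w\cdot\nabla f$ takes both signs. Now apply Proposition 2, Proposition 6, Theorem 8, and Proposition 9. ∎

For instance, by Proposition 3, the function $e^{x^2}+e^{y^2}$ considered in [5] has diagrams of quadratic complexity. So does $x^2+x^6+y^2+y^6$, since for $g=x^2+x^6$ the numerator $4-120x^4+180x^8$ of $I_g$ is negative at $x^4=1/3$.

The hypothesis about segments in Proposition 9 cannot be dropped.

**Theorem 11.** *There is a proper, strictly convex $C^\infty$ function on $\mathbb R^2$ that has a diagram with a disconnected cell, but for which every cell of every diagram has at most two components.*

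*Proof.* **Construction.** Regard support functions as functions of $\theta$, using the normal $u(\theta)=(\sin\theta,-\cos\theta)$. A smooth periodic function $\sigma$ with $\sigma+\sigma''\ge0$ is a support function, and $\sigma+\sigma''$ is the radius of curvature. Put $\delta=1/100$ and choose the following.

- A smooth function $\psi$ supported in $(-\delta,\delta)$, with $|\psi|,|\psi'|\le\delta$ and $\min(\psi+\psi'')=-2$. A suitably scaled narrow bump will do.
- A smooth positive support function $c$ with $c+c''=0$ on $[-1,1]$, so that its body has a corner with these normals. To obtain it, prescribe a nonzero, smooth, even function $c+c''\ge0$ that vanishes on $[-1,1]$ and is orthogonal to $\cos\theta$. Then translate the body to contain $0$ in its interior.
- For a large constant $\Lambda$, a continuous function $E$ that vanishes on $[0,1]$ and is smooth and concave on $[1,\infty)$. We require $E'(s)=1-\Lambda(s-1)$ for $1<s\le1+3/(4\Lambda)$, and $E'(s)=0$ for $s\ge1+1/\Lambda$. Thus $0\le E\le1/\Lambda$.
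- A smooth increasing bijection $a$ of $[0,\infty)$, equal to $t$ near $0$, with $a(1)=1$. All its derivatives vanish at $1$, and $a'>0$ elsewhere.
- A smooth nondecreasing function $b$ that vanishes near $0$ and has $b'(1)>0$.

Define
$$\sigma_t=a(t)+E(a(t))\,\psi+b(t)\,c .$$
This is smooth in $(t,\theta)$, and for $t>0$ it satisfies $\sigma_t+\sigma_t''>0$ and $\dot\sigma_t>0$. The corresponding bodies $K_t$ are therefore the sublevel sets of a proper function $\tau$. It equals $|x|$ near $0$, and away from $0$ it is smooth, with nonzero gradient and positively curved level sets.

The Hessian of $\phi\circ\tau$ is $\phi'\nabla^2\tau+\phi''\nabla\tau\nabla\tau^{\mathsf T}$. Taking $\phi=t^2$ near $0$, with $\phi''/\phi'$ large enough thereafter, makes $\phi\circ\tau$ smooth and strictly convex. It has the same diagrams as $\tau$, so we work with $\tau$.

At an angle where $\psi+\psi''=-2$, the radius of curvature has derivative $a'(1-2E')<0$ just after $t=1$. So $\tau$ does not grow by summands, and Theorem 5 gives a disconnected cell.

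**Where a second component can start.** Let $V$ be the cell of a site at $0$. Up to level $1$ the bodies grow by summands, so the proof of Proposition 6 shows that $V\cap K_1$ is connected. In each component of $V$ not containing $0$, choose a point minimizing $\tau$, and call it a *birth point*. We show that there is at most one.

Let $x$ be a birth point, with $t=\tau(x)>1$. Write $\gamma_0=\nabla\tau(x)$, and write $\gamma_q=\nabla\tau(x-q)$ for the other sites $q$ tied at $x$. No vector $w$ has both $\gamma_0\cdot w<0$ and $(\gamma_0-\gamma_q)\cdot w<0$ for all these $q$, since moving along $w$ would lower $\tau$ within $V$. By Gordan's theorem of the alternative, $\gamma_0$ lies in the convex hull of $0$ and the $\gamma_q$. It therefore lies in a triangle with vertices $0,\gamma_q,\gamma_r$.

These gradients have distinct directions. Write them as $u(\theta-\eta)$, $u(\theta)$, $u(\theta+\zeta)$ for $q,0,r$ respectively, with $\eta,\zeta>0$ and $\eta+\zeta<\pi$. Then $u(\theta)=\alpha u(\theta-\eta)+\beta u(\theta+\zeta)$, where $\alpha=\sin\zeta/\sin(\eta+\zeta)$ and $\beta=\sin\eta/\sin(\eta+\zeta)$. The gradient with direction $u$ is $u/\dot\sigma_t(u)$, so membership in the triangle says that
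$$\dot\sigma_t(\theta)\ge\alpha\dot\sigma_t(\theta-\eta)+\beta\dot\sigma_t(\theta+\zeta).$$
The support function $c$ satisfies the reverse inequality, and $a'(t)>0$. Hence $k=1+E'(a(t))\psi$ satisfies
$$k(\theta)\ge\alpha k(\theta-\eta)+\beta k(\theta+\zeta),\tag{5}$$
or equivalently
$$\frac{k(\theta-\eta)-k(\theta)\cos\eta}{\sin\eta}+\frac{k(\theta+\zeta)-k(\theta)\cos\zeta}{\sin\zeta}\le0 .$$
The first fraction is at least $((1-\delta)(1-\cos\eta)-\delta\eta)/\sin\eta$. Treating $\eta\le\pi/2$ and $\eta\ge\pi/2$ separately shows that this is at least $\eta/4-2\delta$. The same holds for $\zeta$, so $\eta+\zeta\le16\delta$.

Inequality (5) also forces $k+k''\le0$ somewhere in $[\theta-\eta,\theta+\zeta]$. So this interval meets the support of $\psi$, and $E'(a(t))\ge1/2$. Consequently all three angles are within $17\delta$ of $0$, and
$$1<a(t)\le1+1/(2\Lambda).$$

**Local coordinates.** Use $s=a(t)$ as the parameter in this range. The part of $\partial K_t$ with $|\theta|\le1$ is a translate of the corresponding boundary arc of the body with support function $s+E(s)\psi$. Undo that translation and write the arc as the graph of a convex function $F_s(\xi)$. As $\Lambda\to\infty$, these arcs converge smoothly to an arc of the unit circle. For large $\Lambda$, all abscissas used below lie in $[-1/2,1/2]$, where $F_s''\ge1/2$.

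The Legendre transform of $F_s$ is $sA+E(s)B$, where $A(m)=\sqrt{1+m^2}$ and $B(m)=A(m)\psi(\arctan m)$. Therefore
$$\partial_sF_s(\xi)=-Z_s(F_s'(\xi)),\qquad Z_s=A+E'(s)B.\tag{6}$$

**Uniqueness.** Let $x'$ and $x$ be birth points, with parameters $s'\le s_0$ and abscissas $\xi'$ and $\xi_0$. Let $q,r$ be the sites found above for $x$. Write $-q=d_1(1,m_1)$ and $-r=d_2(1,m_2)$, with $d_1<0<d_2$. Define the chord slopes
$$D_i(\xi,s)=\frac{F_s(\xi+d_i)-F_s(\xi)}{d_i}.$$
They satisfy $\partial_\xi D_i\ge1/2$ and $D_i(\xi_0,s_0)=m_i$. Neither $q$ nor $r$ beats $0$ at $x'$, so $x'-q$ and $x'-r$ lie on or below the arc at parameter $s'$. Thus
$$D_1(\xi',s')\le m_1,\qquad D_2(\xi',s')\ge m_2.\tag{7}$$

For $s\in[s',s_0]$, define $\xi(s)$ by $D_1(\xi(s),s)=m_1$. Let $n_1<n_0<n_2$ be the slopes of $F_s$ at $\xi(s)+d_1$, $\xi(s)$, and $\xi(s)+d_2$. With brackets denoting divided differences, (6) gives
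$$\frac{d\xi}{ds}=Z_s[n_1,n_0],\qquad
\frac{d}{ds}D_2(\xi(s),s)=-\frac{(n_2-n_0)(n_2-n_1)}{d_2}\,Z_s[n_1,n_0,n_2].\tag{8}$$
Since $0\le E'\le1$, the first derivative is bounded independently of $\Lambda$ and of the sites. So $\xi(s)$ exists on the whole interval and stays within $O(1/\Lambda)$ of $\xi_0$. By (6), the derivatives of the $n_i$ are uniformly bounded as well.

A second divided difference is a weighted average of half the second derivative. On our range, $A''$ is bounded away from zero and $A,B$ have bounded derivatives. It follows that
$$\omega(s)=-B[n_1,n_0,n_2]\,/\,A[n_1,n_0,n_2]$$
has a Lipschitz constant $C_0$ independent of $\Lambda$ and of the sites. Fix $\Lambda>C_0$.

Inequality (5) says that $Z_{s_0}[n_1,n_0,n_2]\le0$, that is, $\omega(s_0)\ge1/E'(s_0)$. The function $1/E'$ has derivative $\Lambda/(E')^2>C_0$. Hence $\omega(s)>1/E'(s)$ for $s'\le s<s_0$. By (8), $D_2(\xi(s),s)$ is strictly increasing.

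The first inequality in (7) gives $\xi'\le\xi(s')$. Therefore
$$m_2\le D_2(\xi',s')\le D_2(\xi(s'),s')\le D_2(\xi_0,s_0)=m_2 .$$
Equality throughout forces $s'=s_0$ and $\xi'=\xi_0$. So $x'=x$. ∎

## VI. Smoothed Distance for Arbitrary Sites

Identify the plane with $\mathbb C$ and place the hub at $0$. On the punctured plane, smoothed distance is
$$d_0(p,z)=\frac{2|p-z|}{|p|+|z|+|p-z|}.$$
It increases with the reciprocal dilation $\lambda=|p-z|/(|p|+|z|)$, whose balls are studied in [6]. The analysis in [5] passes to complex logarithms. We pass to square roots.

Let $p=q^2$ and $z=w^2$, and let a dot denote the real inner product. Since $(|p|+|z|)^2-|p-z|^2=4(q\cdot w)^2$,
$$1-\lambda^2=\kappa(q,w)^2,\qquad\text{where}\quad\kappa(q,w)=\frac{2\,q\cdot w}{|q|^2+|w|^2}.$$
Let $Q$ consist of both square roots of each site, and put $\kappa^*(w)=\max_{q\in Q}\kappa(q,w)\ge0$. A site is nearest to $w^2$ exactly when one of its roots attains this maximum.

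Let $\rho(c)$ be the Euclidean distance from $c$ to $Q$, and let $\Omega=\{c:\rho(c)<|c|\}$. This is the complement of the cell of $0$ in the Euclidean Voronoi diagram of $Q\cup\{0\}$.

**Lemma 12.** *The map $w\mapsto c=w/\kappa^*(w)$ is a homeomorphism from $\{\kappa^*>0\}$ onto $\Omega$, with inverse $w=c\sqrt{1-\rho(c)^2/|c|^2}$. The maximizers of $\kappa(\cdot,w)$ are exactly the Euclidean nearest neighbors of $c$ in $Q$.*

*Proof.* For $q\in Q$ and $c=w/\kappa^*(w)$,
$$|c|^2-|c-q|^2=\frac{\kappa(q,w)}{\kappa^*(w)}\bigl(|q|^2+|w|^2\bigr)-|q|^2\le|w|^2,$$
with equality exactly at the maximizers. This proves the last assertion and gives $|c|^2-\rho(c)^2=|w|^2>0$.

Conversely, take $c\in\Omega$ and define $w$ by the stated formula. Then $2q\cdot c\le|q|^2+|w|^2$ for all $q\in Q$, with equality at the nearest neighbors. Hence $\kappa^*(w)=|w|/|c|$, and $w$ maps to $c$. Both maps are continuous. ∎

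**Theorem 13.** *For any $n$ sites in the punctured plane, the Voronoi diagram for smoothed distance has connected cells and complexity $O(n)$. It can be constructed in deterministic time $O(n\log n)$ on a real RAM with square roots. Unless all sites lie on one ray from the hub, every cell is homeomorphic to a convex set.*

*Proof.* Suppose that the sites do not lie on one ray. Then $Q$ spans the plane, so $\kappa^*(w)>0$ for all $w\ne0$. By Lemma 12, the map
$$\Psi(c)=c^2\bigl(1-\rho(c)^2/|c|^2\bigr)$$
is a double covering of the punctured plane by $\Omega$. It carries the Euclidean diagram of $Q\cup\{0\}$, restricted to $\Omega$, onto the smoothed diagram.

The part of the Euclidean cell of $q\in Q$ in $\Omega$ is the intersection of that cell with the open halfplane $|c-q|<|c|$. It is convex, and it lies in the halfplane $q\cdot c>0$, where $\Psi$ is injective. So $\Psi$ maps it homeomorphically onto the cell of $q^2$.

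To construct the diagram, compute the Euclidean diagram of these $2n+1$ points [14], delete the cell of $0$, identify antipodal features, and apply $\Psi$.

If all sites lie on the positive real axis, they all tie on the negative axis. Elsewhere the bisector of $p$ and $p'$ is the circle $|z|=\sqrt{pp'}$. Each cell is the union of the negative axis and a ring about the hub, so it is connected. Sorting the sites constructs the diagram. ∎

The same substitution settles whether the level sets in the logarithmic coordinates $\zeta=\ln z$ of [5] remain pseudocircles beyond a right angle. The map $w=e^{\zeta/2}$ sends each of them to a Euclidean circle $\kappa(q,w)=\text{const}$. Each has height less than $2\pi$, so two that meet lie in a strip of height less than $4\pi$, where this map is injective. They therefore intersect as circles do.

## VII. Conclusions

Connectedness of cells is governed by the Minkowski structure of the sublevel sets, in every dimension. In the plane, the same condition separates linear from quadratic worst-case lower bounds for analytic convex functions, and smoothed distance has well-behaved diagrams for all sets of sites. The following questions remain open.

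- Which non-analytic convex functions have diagrams with $O(n)$ components? By Theorem 11, they include functions that do not grow by summands. Can the worst-case number lie strictly between linear and quadratic?
- For $d\ge3$, growth by summands gives connected cells, but we do not bound the number of lower-dimensional faces. Which functions match the Euclidean bound?
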